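\documentclass[DIV9,a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,booktabs}

\newcommand{\MonInt}{\ensuremath{\textsc{MonIsect}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vDS}{\mathbf{DS}}
\newcommand{\vDO}{\mathbf{DO}}
\newcommand{\Jeq}{\mathrel{\mathcal{J}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcolumntype{L}{>{\raggedright\arraybackslash}X}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Intersection Problem \\ for Finite Monoids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

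\begin{document}

\maketitle

\begin{abstract}
  We consider the problem of deciding whether languages given by morphisms to
  finite monoids from a variety $\vV$ have a word in common. A theorem of
  Fleischer and Kufleitner states that it is $\NP$-complete for every
  non-trivial subvariety of $\vDO$ and $\PSPACE$-complete for every variety not
  contained in $\vDS$. We give a short proof of this theorem, starting from the
  definitions of the two varieties. The upper bound for $\vDO$ comes from a
  single exchange step: in a long product of compressible words, some two
  neighbours can be merged into one. The lower bounds use one morphism per
  clause of a formula and one morphism per bit of a machine configuration,
  respectively.
\end{abstract}

\section{Introduction}

By a theorem of Kozen~\cite{Kozen77}, it is $\PSPACE$-complete to decide
whether several deterministic finite automata accept a common word. For the
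closely related membership problem in transformation monoids, Beaudry, McKenzie
and Th\'erien~\cite{BMT92} studied how the complexity depends on the variety
from which the monoid is taken. Fleischer and Kufleitner~\cite{FK18} raised
the corresponding question for intersections of languages that are specified by
monoids. For a variety $\vV$ of finite monoids, their problem is the following.

\medskip
\noindent
\begin{tabularx}{\textwidth}{lX}
  \toprule
  \multicolumn{2}{l}{$\MonInt(\vV)$} \\
  \midrule
  \textsf{Input}: & Multiplication tables of $M_1, \dots, M_k \in \vV$ and, for
  each $i$, a morphism $h_i \colon A^* \to M_i$ and an accepting set
  $P_i \subseteq M_i$ \\
  \textsf{Question}: & Does some $w \in A^*$ satisfy $h_i(w) \in P_i$ for all
  $i$? \\
  \bottomrule
\end{tabularx}
\medskip

The restriction to instances in which every $P_i$ has exactly one element is
called $\MonInt_1(\vV)$. The purpose of this paper is to reprove the main
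result of~\cite{FK18}.

\begin{theorem}[Fleischer and Kufleitner]\label{thm:main}
  Let $\vV$ be a variety of finite monoids.
  \begin{enumerate}
    \item If $\vV$ is non-trivial and $\vV \subseteq \vDO$, then $\MonInt(\vV)$
      is $\NP$-complete.
    \item If $\vV \not\subseteq \vDS$, then $\MonInt(\vV)$ and $\MonInt_1(\vV)$
      are $\PSPACE$-complete.
  \end{enumerate}
\end{theorem}

The difficult part is membership in $\NP$. Shortest solutions can have
superpolynomial length, so one looks for a solution with a small straight-line
program. In~\cite{FK18}, a solution is cut into pieces by a \emph{piecewise
isolating factorization}. The context of each piece defines congruences whose
quotients are shown to be groups, the pieces are compressed by a version of the
Schreier--Sims algorithm, and the results are put together again.
Fleischer~\cite{Fleischer18} later observed that the Reachability Lemma of
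Babai and Szemer\'edi~\cite{BS84} can replace the Schreier--Sims algorithm.
This combination is the simplest earlier proof known to us.\footnote{The
problem is also treated in the thesis~\cite{Fleischer19}, which we have not
consulted. References to~\cite{FK18} are to its arXiv version.}

We keep the Reachability Lemma and dispense with the isolating factorization,
the congruences and the reassembly. The new step is to choose a solution that
is a product of as few compressible words as possible. If there are too many of
them, the pigeonhole principle yields two neighbours that matter only through
their image in a group, and these two can be merged. Making just one
replacement also avoids a difficulty that is not addressed in~\cite{FK18}:
replacements that are valid separately need not be valid together
(Remark~\ref{rem:combine}). Table~\ref{tab:compare} compares the two proofs.

\begin{table}[t]
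  \small
  \renewcommand{\arraystretch}{1.2}
  \begin{tabularx}{\textwidth}{lLL}
    \toprule
    & Earlier proof~\cite{FK18,Fleischer18} & This paper \\
    \midrule
    $\NP$-hardness & square tilings, five families of morphisms
      & one morphism per clause \\
    $\PSPACE$-hardness & corridor tilings, two lemmas on languages, a quoted
      characterization of $\vDS$ & one morphism per bit,
      Lemma~\ref{lem:bit} \\
    Groups & Reachability Lemma & Reachability Lemma \\
    Algebra of $\vDO$ & a quoted characterization of $\vDS$, four lemmas,
      context congruences & the morphism $x \mapsto exe$,
      Lemma~\ref{lem:do} \\
    Words & piecewise isolating factorization, all pieces replaced
      & pigeonhole principle, one replacement \\
    \bottomrule
  \end{tabularx}
  \caption{Ingredients of the two proofs}
  \label{tab:compare}
\end{table}

Several ingredients are inherited. Compressed solutions, the reduction to
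groups, and the use of pairs formed by the images of a prefix and of the
remaining suffix all come from~\cite{FK18}. Marking first and last occurrences
is familiar from small model arguments for two-variable logic;
compare~\cite{EVW02}. Simulating computations in powers of the Brandt monoid
$B_2^1$ goes back at least to~\cite{BMT92}. Our $\PSPACE$-hardness proof is a
direct version of this idea, close to the reductions of Steindl~\cite{Steindl}
from quantified Boolean formulas and of Fleischer, Stober, Thumm and
Wei\ss~\cite{FSTW25} from constraint logic.

All lemmas, including the Reachability Lemma, are proved below. From complexity
theory we use the $\NP$-completeness of \textsc{3-Sat} and Savitch's theorem
that non-deterministic polynomial space equals $\PSPACE$. The latter settles
the general upper bound in the usual way.

\begin{proposition}\label{prop:pspace}
  For every variety $\vV$, the problem $\MonInt(\vV)$ is in $\PSPACE$.
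\end{proposition}
\begin{proof}
  Guess the letters of a solution one at a time, keeping only the $k$ images of
  the word guessed so far.
\end{proof}

\section{Preliminaries}

\subparagraph{Algebra.}

Apart from the free monoids $A^*$, all monoids are finite. A \emph{variety} is
a class of monoids closed under submonoids, quotients and finite direct
products. It is \emph{non-trivial} if it contains a monoid with more than one
element. We write $x^\omega$ for the unique idempotent among the positive
powers of $x$. An element $x \in M$ is a \emph{factor} of $y$ if $y \in MxM$,
and $x \Jeq y$ means that each is a factor of the other. As in~\cite{FK18}, a
monoid belongs to
\begin{itemize}
  \item $\vDS$ if $(efe)^\omega = e$ for all idempotents $e \Jeq f$, and to
  \item $\vDO$ if $efe = e$ for all idempotents $e \Jeq f$.
\end{itemize}
For an idempotent $e \in M$, let $F_e$ be the set of factors of $e$. The set
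$eMe$ is a monoid with identity $e$, and $G_e$ denotes its group of units.

\begin{lemma}\label{lem:unit}
  We have $F_e \cap eMe = G_e$, and $x^\omega = e$ for every $x$ in this set.
\end{lemma}
\begin{proof}
  If $x \in eMe$ and $e = sxt$, then $e = (ese)\,x\,(ete)$. One-sided inverses
  in a finite monoid are two-sided, so $x \in G_e$. Conversely, a unit of $eMe$
  is a factor of $e$. Finally, $e$ is the only idempotent in the group $G_e$.
\end{proof}

\subparagraph{Bit Rewriting.}

A \emph{rule} on $n$ bits is a partial map $\rho$ from $\{1, \dots, n\}$ to
$\{0,1\}^2$. A value $\rho(i) = (r,s)$ means that the rule can only be applied
if bit $i$ is $r$, and that it sets this bit to $s$. Bits outside the domain of
$\rho$ are neither tested nor changed. The \emph{bit rewriting problem} asks
whether a given set of rules can transform a given vector
$\alpha \in \{0,1\}^n$ into a given vector $\beta$, in any number of steps.

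This is a form of propositional planning~\cite{Bylander94}, and it is
$\PSPACE$-hard for the standard reason. Take a one-tape machine that works in
polynomial space, moves its head in every step, and has a unique accepting
configuration. Encode each tape cell, together with the state if the head is on
it, by a constant number of bits. A step tests and rewrites two adjacent cells,
so the possible steps form a list of polynomially many rules. Let $\alpha$ and
$\beta$ encode the initial and the accepting configuration.

\subparagraph{Straight-Line Programs.}

A \emph{straight-line program} (SLP) is a sequence of words, each of which is
empty, a letter, or the concatenation of two earlier entries. A concatenation
is stored as a pair of indices. The \emph{cost} of a word is the least length
of an SLP that ends with it. (An SLP of length $\ell$ gives a grammar of size at
most $2\ell$ in the sense of~\cite{FK18}.) By repeated squaring, a power $w^d$
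with $d < 2^n$ can be obtained from $w$ in $O(n)$ steps.

\section{Hardness Results}

For the first lower bound, any element other than the identity can serve as a
truth value.

\begin{theorem}\label{thm:np}
  For every non-trivial variety $\vV$, the problem $\MonInt(\vV)$ is
  $\NP$-hard.
\end{theorem}
\begin{proof}
  Fix $M \in \vV$ and $x \in M \setminus \{1\}$. Let $A$ be the set of
  variables of a \textsc{3-Sat} instance. For $a \in A$, let
  $g_a \colon A^* \to M$ send $a$ to $x$ and all other letters to $1$. A word
  $w$ defines the assignment in which $a$ is true if and only if
  $g_a(w) \neq 1$. Every assignment arises in this way, by listing each true
  variable once. For a clause with variables $a,b,c$, take the morphism
  $(g_a, g_b, g_c) \colon A^* \to M^3$ and accept the triples whose truth values
  satisfy the clause. The solutions are exactly the words that define
  satisfying assignments.
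\end{proof}

Outside $\vDS$ there are elements $m_{rs}$ that behave like the instruction
``test for $r$, then write $s$''. The next lemma is a version of the textbook
fact that $B_2^1$ divides $K \times K$ whenever $K \notin \vDS$;
see~\cite{Almeida94}.

\begin{lemma}\label{lem:bit}
  If $\vV \not\subseteq \vDS$, then some $M \in \vV$ has elements
  $m_{00}, m_{01}, m_{10}, m_{11}$ such that, for all $r,s,s',t \in \{0,1\}$,
  \begin{enumerate}
    \item[\textup{(a)}] $m_{rs}\, m_{st} = m_{rt}$, and
    \item[\textup{(b)}] if $s \neq s'$, then $m_{rs}\, m_{s't}$ is a factor of
      none of the four elements.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $K \in \vV$ with idempotents $e \Jeq f$ such that
  $(efe)^\omega \neq e$. Write $e = xfy$ and let $a = exf$ and $b = fye$, so
  that $ab = e$. The idempotent $ba \in fKf$ is a factor of $e = abab$ and
  hence of $f$. Lemma~\ref{lem:unit} gives $ba = f$.

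  The elements $eb$ and $ae$ lie in $eKe$, and their product $efe$ is not in
  $G_e$. By Lemma~\ref{lem:unit}, one of them is not a factor of $e$. Therefore
  one of $ef = (eb)a$ and $fe = b(ae)$ is a factor of neither $e$ nor $f$. In
  $M = K \times K$, let
  \[
    m_{00} = (e,f), \qquad m_{01} = (a,b), \qquad
    m_{10} = (b,a), \qquad m_{11} = (f,e).
  \]
  Then (a) follows from $a = eaf$, $b = fbe$, $ab = e$ and $ba = f$. If
  $s \neq s'$, then $m_{rs}\, m_{s't}$ has the factor $m_{ss}\, m_{s's'}$,
  which is $(ef,fe)$ or $(fe,ef)$ and thus is not a factor of $m_{00}$. All four
  elements are factors of $m_{00}$ by (a), so (b) follows.
\end{proof}

\begin{theorem}\label{thm:pspace}
  If $\vV \not\subseteq \vDS$, then $\MonInt_1(\vV)$ is $\PSPACE$-hard.
\end{theorem}
\begin{proof}
  Consider a bit rewriting instance with vectors $\alpha, \beta \in \{0,1\}^n$
  and rule set $A$. We may assume that $A$ contains the rule $\rho_0$ with
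  $\rho_0(i) = (\alpha_i, \alpha_i)$ for all $i$, since it changes nothing.
  With $M$ as in Lemma~\ref{lem:bit}, define $h_i \colon A^* \to M$ and $P_i$
  for $1 \le i \le n$ by
  \[
    h_i(\rho) =
    \begin{cases}
      m_{rs} & \text{if $\rho(i) = (r,s)$,} \\
      1 & \text{if $\rho(i)$ is undefined,}
    \end{cases}
    \qquad\qquad P_i = \{m_{\alpha_i \beta_i}\}.
  \]
  For a word $w \in A^*$ and a bit $i$, list the pair $(\alpha_i, \alpha_i)$,
  then the defined values $\rho(i)$ for the successive letters $\rho$ of $w$,
  and finally $(\beta_i, \beta_i)$. The sequence of rules $w$ transforms
  $\alpha$ into $\beta$ if and only if, in each of these $n$ lists, every pair
  ends with the bit with which the next pair begins.

  If this is the case, then $h_i(\rho_0 w) = m_{\alpha_i \beta_i}$ for all $i$
  by (a). Conversely, suppose that $h_i(w) = m_{\alpha_i \beta_i}$ for all $i$.
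  Then $m_{\alpha_i \alpha_i}\, h_i(w)\, m_{\beta_i \beta_i} =
  m_{\alpha_i \beta_i}$, so by (b) none of the lists contains a mismatch.
\end{proof}

Together with Proposition~\ref{prop:pspace}, this proves the second part of
Theorem~\ref{thm:main}.

\section{A Small Model Property for $\vDO$}

We now show that solutions over $\vDO$ can be compressed. The statement is that
of \cite[Theorem~12]{FK18}, with the degree of the polynomial made explicit.

\begin{theorem}\label{thm:small}
  Let $h_i \colon A^* \to M_i$, for $1 \le i \le k$, be morphisms to monoids in
  $\vDO$, and let $N = \abs{M_1} + \dots + \abs{M_k}$. For every $w \in A^*$
  there is a word $w'$ of cost $O(N^4)$ such that $h_i(w') = h_i(w)$ for
  all~$i$.
\end{theorem}

The first part of Theorem~\ref{thm:main} is a direct consequence.

\begin{corollary}
  For every non-trivial variety $\vV \subseteq \vDO$, the problem
  $\MonInt(\vV)$ is $\NP$-complete.
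\end{corollary}
\begin{proof}
  Guess an SLP of length $O(N^4)$, evaluate its entries in each $M_i$ by table
  lookups, and test whether the last value lies in $P_i$. Hardness is
  Theorem~\ref{thm:np}.
\end{proof}

\subsection{The Group Case}

We recall the Reachability Lemma with its original doubling argument. As words
have no inverses, we use powers in their place.

\begin{lemma}[Babai and Szemer\'edi~\cite{BS84}]\label{lem:group}
  There is a constant $c \ge 1$ with the following property. If
  $\varphi \colon B^* \to G$ is a morphism to a group of order at most $2^n$,
  where $n \ge 1$, then for every $u \in B^*$ there is a word $v \in B^*$ of
  cost at most $cn^2$ with $\varphi(v) = \varphi(u)$.
\end{lemma}
\begin{proof}
  Starting with $j = 0$, we build words $z_1, \dots, z_j \in B^*$ whose $2^j$
  \emph{subproducts} $z_1^{d_1} \cdots z_j^{d_j}$, with
  $d_1, \dots, d_j \in \{0,1\}$, have pairwise distinct images. This forces
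  $j \le n$. Let $C$ be the set of these images. Every element of $C^{-1}C$ is
  the image of a word $x^{\abs{G}-1} y$ with subproducts $x$ and $y$, and this
  word is obtained from $z_1, \dots, z_j$ in $O(n)$ steps.

  If $\varphi(u) \in C^{-1}C$, we take such a word as $v$ and stop. Otherwise,
  since $1 \in C^{-1}C$, the word $u$ has a prefix $u'a$ with $a \in B$,
  $\varphi(u') \in C^{-1}C$ and $\varphi(u'a) \notin C^{-1}C$. In $O(n)$ steps
  we obtain a word $z_{j+1}$ with image $\varphi(u'a)$. The sets $C$ and
  $C \varphi(z_{j+1})$ are disjoint, so we can continue with $j+1$. Altogether
  there are at most $n+1$ rounds of $O(n)$ steps each.
\end{proof}

\subsection{The General Case}

We need one property of $\vDO$. It is a form of the well-known structure of
this variety (see~\cite{Almeida94}, and compare \cite[Lemmas~19--21]{FK18}),
and it can be verified directly from the definition.

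\begin{lemma}\label{lem:do}
  Let $e$ be an idempotent of $M \in \vDO$. Then $F_e$ is a submonoid of $M$,
  and $x \mapsto exe$ is a morphism from $F_e$ to the group $G_e$.
\end{lemma}
\begin{proof}
  Let $E$ be the set of idempotents $f \Jeq e$. For $f, g \in E$, the equation
  $ege = e$ shows that $eg \in E$, and therefore
  \begin{equation}\label{eq:band}
    feg = fe(gfg) = \bigl(f(eg)f\bigr)g = fg.
  \end{equation}
  For $x \in F_e$, write $e = sxt$ and let $x' = tes$. Then $x'xx' = x'$ and
  $sxx'xt = e$. Hence $x' \in F_e$ and $xx', x'x \in E$, which gives
  \begin{equation}\label{eq:inverse}
    exx'e = e = ex'xe.
  \end{equation}
  Now let $x, y \in F_e$, and put $f = x'ex$ and $g = yey'$.
  By~\eqref{eq:inverse}, we have $exf = ex$ and $gye = ye$. It follows that $f$
  and $g$ are idempotent and that $e = exfx'e = ey'gye$, so $f, g \in E$.
  By~\eqref{eq:band},
  \[
    exye = ex\,fg\,ye = ex\,feg\,ye = (exe)(eye).
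  \]
  This equation and~\eqref{eq:inverse} show that $ex'e$ is inverse to $exe$ in
  $eMe$. Thus $exe \in G_e$ for all $x \in F_e$. Finally,
  $exye = (exe)(eye) \in G_e$ implies $xy \in F_e$, and clearly $1 \in F_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
  Call a word a \emph{block} if its cost is at most $cN^2$, with $c$ as in
  Lemma~\ref{lem:group}. Letters are blocks, so there is a product of blocks
  $w' = u_1 \cdots u_m$ with $h_i(w') = h_i(w)$ for all $i$. Choose one with $m$
  minimal. It suffices to show that $m < 2N^2$, because then $w'$ has cost at
  most $2N^2(cN^2+1)$.

  Suppose that $m \ge 2N^2$. For $1 \le i \le k$ and $0 \le t \le m$, let
  \[
    \sigma_i(t) = \bigl(h_i(u_1 \cdots u_t),\; h_i(u_{t+1} \cdots u_m)\bigr)
    \in M_i \times M_i .
  \]
  For every $i$ and every value of $\sigma_i$, mark the first and the last index
  at which this value is taken. At most $2\sum_i \abs{M_i}^2 \le 2N^2$ of the
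  $m+1$ indices are marked, so some index $t$ is unmarked. Note that
  $0 < t < m$. Let $u = u_t u_{t+1}$, and let $B$ be the set of letters that
  occur in $u$. We will replace $u$ by a single block.

  Fix $i$. Since $t$ is unmarked, there are indices $r < t < s$ at which
  $\sigma_i$ takes the same value $(p,q)$. Let
  \[
    x = h_i(u_{r+1} \cdots u_{t-1}), \qquad
    y = h_i(u_{t+2} \cdots u_s), \qquad
    z = x\, h_i(u)\, y,
  \]
  where empty products are $1$. The equality $\sigma_i(r) = \sigma_i(s)$ says
  that $pz = p$ and $zq = q$. Hence the idempotent $e = z^\omega$ satisfies
  $pe = p$ and $eq = q$. Moreover, $x$, $y$ and all $h_i(a)$ with $a \in B$ are
  factors of $e$. By Lemma~\ref{lem:do}, the map
  $\varphi_i(v) = e\, h_i(v)\, e$ is a morphism from $B^*$ to the group
  $G_e \subseteq M_i$, and for all $v \in B^*$ we have
  \begin{equation}\label{eq:exchange}
    h_i(u_1 \cdots u_{t-1}\, v\, u_{t+2} \cdots u_m)
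    = pe\, x\, h_i(v)\, y\, eq
    = p\,(exe)\, \varphi_i(v)\, (eye)\, q .
  \end{equation}

  Having done this for every $i$, we obtain a morphism
  $(\varphi_1, \dots, \varphi_k)$ from $B^*$ to a group of order at most
  $\abs{M_1} \cdots \abs{M_k} \le 2^N$. Lemma~\ref{lem:group} provides a block
  $v \in B^*$ with $\varphi_i(v) = \varphi_i(u)$ for all $i$.
  By~\eqref{eq:exchange}, replacing $u_t u_{t+1}$ by $v$ changes none of the
  images $h_i(w')$. This contradicts the minimality of $m$.
\end{proof}

\begin{remark}\label{rem:combine}
  It matters that only one replacement is made. Let $h$ be the syntactic
  morphism of $L = \{b,c\}^* \{ab, ba\} \{b,c\}^*$. The image of a word in
  $\{b,c\}^+$ is determined by its first and last letter. These four images are
  the only idempotents other than $0$ and $1$, so the syntactic monoid is in
  $\vDO$. In the word $cbabc \in L$, either $b$ can be deleted without changing
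  the image, but deleting both gives $cac \notin L$. Yet
  $c \cdot b \cdot a \cdot b \cdot c$ is a piecewise isolating factorization in
  the sense of~\cite{FK18}, because $h(cbc) = h(c)$, $h(bc\,abc) = h(abc)$ and
  $h(cba\,cb) = h(cba)$. The proof of \cite[Theorem~12]{FK18} combines
  replacements that have each been checked only in their original context, so
  that step needs a further argument. The proof above has no such step.
\end{remark}

\section{Summary and Outlook}

Theorem~\ref{thm:main} follows from two direct reductions and one exchange
argument. The varieties contained in $\vDS$ but not in $\vDO$ are not covered by
it, and Fleischer and Kufleitner conjecture that the problem is
$\NP$-complete for them too. We do not settle this conjecture. Our argument uses
$\vDO$ only through Lemma~\ref{lem:do}, but the conclusion of that lemma
characterizes $\vDO$: if $f \Jeq e$ is idempotent, then it makes $efe$ an
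idempotent of the group $G_e$, so $efe = e$. An extension to $\vDS$ along these
lines would therefore need a different way of merging blocks.

\end{document}
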